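\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{url}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tp}{\widetilde p}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conj}{conj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Closed string mirror symmetry in all degrees]{Closed string mirror symmetry for symplectic cluster manifolds in all degrees}
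\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groman and Varolgunes showed that the degree $0$ relative symplectic cohomology of an almost toric fibration on a symplectic cluster four-manifold is the structure sheaf of a rigid analytic mirror. We determine relative symplectic cohomology in all degrees, for nodes of all multiplicities. Over every admissible polygon of the base, and over the whole base, it is isomorphic as a BV algebra to the cohomology of polyvector fields on the minimal resolution of the mirror, compatibly with restriction. We also identify the mirror with the analytification of an explicit log Calabi--Yau surface. This proves two conjectures of Groman and Varolgunes, the first without its hypothesis on multiplicities. The local-to-global spectral sequence is split by an anti-symplectic involution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
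\tableofcontents

\section{Introduction}

Let $\cR$ be an \emph{eigenray diagram}: a finite set of disjoint rays of rational slope in $\bR^2$, with finitely many marked points on each, including its initial point. The marked points are called \emph{nodes} and carry positive integer multiplicities. We call a node \emph{simple} if its multiplicity is $1$ and \emph{multiple} otherwise. The diagram determines a symplectic four-manifold $M$, called a \emph{symplectic cluster manifold}, and an almost toric fibration $\pi:M\to B$ with a Lagrangian section \cite{locality}. The fiber over a node of multiplicity $m$ has $m$ focus-focus points.

Let $\Lambda$ be the Novikov field, with variable $T$, over an algebraically closed field $\bF$ of characteristic $0$. An \emph{admissible polygon} $P\subset B$ is a finite union of compact convex rational polygons, possibly degenerate, which have nodes only in their interiors \cite[\S2.2]{GV}. Relative symplectic cohomology gives BV algebras
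\[
\cF^*(P):=SH^*_M(\pi^{-1}(P);\Lambda),\qquad SH^*_M(M;\Lambda):=\varprojlim_P\cF^*(P).
\]
The main theorem of Groman and Varolgunes \cite[Theorem 1.1]{GV} identifies $\cF^0$ with the push-forward of the structure sheaf of a rigid analytic surface $p_\cR:\cY_\cR\to B$, the \emph{closed string mirror}. This surface carries a volume form, and it is singular exactly when $\cR$ has a multiple node. They conjecture that, if all nodes are simple, $SH^*_M(M;\Lambda)$ is the cohomology of polyvector fields on $\cY_\cR$, compatibly with the product and the BV operator \cite[Conjecture 1.12]{GV}. They leave open what happens at a multiple node. They also conjecture that $\cY_\cR$ is the analytification of a log Calabi--Yau surface \cite[Conjecture 1.15]{GV}. The aim of this paper is to settle these three problems.

We first describe the surface. Choose a smooth complete fan containing the directions of all rays of $\cR$, and let $Y_\Sigma$ be its toric surface over $\Lambda$. Consider a ray $l=w+\bR_{\geq0}v$ with $v$ primitive. List its nodes, with multiplicity, as $w+t_jv$ with $0=t_1\leq\dots\leq t_k$, and put $\nu=\det(v,\cdot)$. On the toric divisor of $v$, blow up the point
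\[
z^\nu=-T^{\nu(w)}
\]
$k$ times, always on the strict transform of the divisor. This creates a chain of curves $E_1,\dots,E_k$, of which the first $k-1$ are $(-2)$-curves. Doing this for every ray gives a surface $\overline Y$. Let $D$ be the strict transform of the toric boundary and let $\tY=\overline Y\setminus D$. The form $\Omega=d\log z_1\wedge d\log z_2$ extends to a volume form on $\tY$. Let $\rho:\tY\to Y$ contract those $E_j$ for which $t_j=t_{j+1}$. Then $Y$ has an $A_{m-1}$ singularity for each node of multiplicity $m>1$, and $\rho$ is its minimal resolution.

In \S\ref{ss-model} we write down a map $p:Y^{an}\to B$. With $\tp=p\circ\rho$ and $\cT$ the tangent sheaf of $\tY^{an}$, put
\[
HT^n(P):=\bigoplus_{a+q=n}H^a\big(\tp^{-1}(P),\wedge^q\cT\big).
\]
This is a BV algebra under the cup product and the divergence operator $\dv_\Omega$, that is, the de Rham differential transported by contraction with $\Omega$.

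\begin{theorem}\label{thm-main}
Let $\cR$ be any eigenray diagram.
\begin{enumerate}
\item There is an isomorphism $\cY_\cR\simeq Y^{an}$ which identifies $p_\cR$ with $p$ and the volume form of $\cY_\cR$ with $\Omega$.
\item For all admissible polygons $P\subset B$ there are isomorphisms of BV algebras
\[
\cF^*(P)\simeq HT^*(P)
\]
which commute with all restriction maps. In degree $0$ they are given by \textup{(1)}.
\item These induce an isomorphism of BV algebras
\[
SH^*_M(M;\Lambda)\simeq\bigoplus_{a+q=*}H^a(\tY^{an},\wedge^q\cT).
\]
\end{enumerate}
Only the terms with $a=0,1$ can be non-zero in \textup{(2)} and \textup{(3)}.
\end{theorem}

\begin{remark}
If all nodes are simple then $\tY=Y$, and \textup{(3)} is \cite[Conjecture 1.12]{GV}. Part \textup{(1)} is \cite[Conjecture 1.15]{GV} with the centers of the blow-ups made precise: they carry a minus sign, and nodes on a common ray give infinitely near points. In \textup{(2)} the polygon need not be small, convex or simply connected, and $M$ need not be exact.
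\end{remark}

\subsection{Local computations}
Groman and Varolgunes ask whether $\cF^*(Q)$ is the exterior algebra on the derivations of $\cF^0(Q)$ when $Q$ is a small polygon \cite[Equation (2)]{GV}. The answer is as follows.

\begin{corollary}\label{cor-local}
Let $Q$ be a small admissible polygon containing a node of multiplicity $m\geq 1$, and let $A=\cF^0(Q)$. Then
\[
\cF^1(Q)\simeq\Der(A),\qquad \cF^2(Q)\simeq A\oplus\Lambda^{m-1},\qquad \cF^q(Q)=0\ \text{ for }q\neq0,1,2,
\]
where $A$ acts on $\Lambda^{m-1}$ by evaluation at the singular point. We have $\cF^*(Q)\simeq\wedge^*_A\Der(A)$ if and only if $m=1$.
\end{corollary}

\subsection{The argument}
Suppose first that all nodes are simple. Descent gives a spectral sequence from $HT^*(P)$ to $\cF^*(P)$. Using (1) we show that it has only two columns. This determines $\cF^*(P)$ as a vector space but not as an algebra. To go further we combine fiberwise negation on $M$, which is anti-symplectic, with complex conjugation of the domains of Floer trajectories. The result is an involution of $\cF^*(P)$ which acts by $(-1)^q$ on the part coming from $\wedge^q\cT$. Its eigenspaces split the filtration, compatibly with all operations.

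Multiple nodes are separated by nodal slides. The resulting isomorphisms can be made independent of the size of the slide because multiplication by the Poisson bivector detects the splitting. Finally, (3) needs the vanishing of a $\varprojlim^1$ term, which we prove using the geometry of $B$ at infinity.

\subsection{Relationship with other work}
\subsubsection{Groman's reconstruction theorem}
The closest result is \cite[Theorems 1.1 and 1.2]{groman}. For Maslov $0$ fibrations on closed or finite type Calabi--Yau four-manifolds, Groman identifies $\cF^*(Q)$ with polyvector fields when $Q$ is a regular convex polygon. For suitable polygons around one singular value he embeds $\cF^*(Q)$ in the reflexive polyvector fields, and the embedding is an isomorphism if the mirror is smooth. The hypotheses for this embedding hold at simple nodes and fail at multiple ones. His theorems apply to more general manifolds than ours, but they concern polygons with affinoid preimage. The new points here are the passage to arbitrary polygons and to $M$ itself, where higher coherent cohomology appears, the multiple nodes, and the algebraic model.

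Our Proposition \ref{prop-kappa}, the local statement at a simple node, is essentially a case of Groman's theorem combined with \cite{GV}. We give a short direct proof. As in \cite{groman}, the comparison map is defined by brackets with functions, and surjectivity comes from Hamiltonian vector fields. The count of orbits is in the spirit of Pascaleff \cite{pascaleff}.

\subsubsection{Homological mirror symmetry}
For exact $M$, Hacking and Keating \cite{HK} prove homological mirror symmetry for the wrapped Fukaya category; see also \cite{varHMS,pasZar}. Together with \cite{ganatra} this describes Viterbo's symplectic cohomology of $M$ as Hochschild cohomology of an algebraic mirror. That description involves neither supports nor completions, and we do not use it.

\subsubsection{Other sources}
The idea that fiberwise negation is mirror to duality, and that its signs force terms to vanish, is due to Casta\~no-Bernard, Matessi and Solomon \cite{CMS,solomon}. The surfaces $\overline Y$ are toric models in the sense of \cite{GHK}. Our formula for $p$ is a variant of Yuan's fibration by order statistics \cite{yuan}. Section \ref{ss-ueda} is a non-archimedean analogue of a pseudoconvexity result of Ueda and Koike \cite{ueda,koike}.

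\subsection{Outline}
Section \ref{s-floer} collects the Floer theoretic input. Section \ref{s-alg} proves part (1) of Theorem \ref{thm-main} and a vanishing result. Section \ref{s-node} analyzes a simple node. Part (2) is proved in Section \ref{s-split} for simple nodes and in Section \ref{s-mult} in general. Section \ref{s-limit} proves part (3).

\section{Relative symplectic cohomology}\label{s-floer}

\subsection{Results that we use}
We identify $B$ with $\bR^2$ as in \cite[\S2.2]{GV}; this identification is integral affine off the rays. Let $\pi_m:M_m\to B_m$ be the model with one node of multiplicity $m$, so that $M_0=T^*T^2$. Let $\bT=\Spec\Lambda[z_1^{\pm1},z_2^{\pm1}]$ and let $\trop:\bT^{an}\to\bR^2$ be the valuation map. An analytic function over a connected region of $\bR^2$ is a single Laurent series, and this series converges over the convex hull of the region \cite[Proposition 3.3]{GV}.

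\smallskip\noindent\textbf{(R1) Small polygons} \cite[Proposition 2.6, Theorem 1.4, \S10.2]{GV}. There is a class of \emph{small} admissible convex polygons, closed under intersection, such that every admissible polygon is a finite union of small ones. The space $\cY_\cR$ is glued from the affinoids $p_\cR^{-1}(Q)$, for $Q$ small, whose algebras are $\cF^0(Q)$. Inclusions of non-empty small polygons give affinoid subdomains. The restriction maps between these algebras are injective, by the identity principle \cite[Propositions 3.5 and 3.20]{GV}.

\smallskip\noindent\textbf{(R2) The regular model} \cite[Theorems 5.1 and 5.6]{GV}. Viterbo's symplectic cohomology of $M_0$ is
\begin{equation}\label{eq-torus}
\bF[(\bZ^2)^\vee]\otimes\wedge^*\bZ^2,\qquad \Delta(z^\alpha\otimes\beta)=z^\alpha\otimes\iota_\alpha\beta,
\end{equation}
where $\alpha$ records the homology class of orbits. For a convex polygon $Q\subset B_0$, the BV algebra $SH^*_{M_0}(\pi_0^{-1}(Q);\Lambda)$ is a completion of \eqref{eq-torus} tensored with $\Lambda$, and is the algebra of polyvector fields on $\trop^{-1}(Q)$. We normalize Viterbo's isomorphism \cite{abouzaid} by the translation invariant spin structure, so that these identifications are equivariant under $SL_2(\bZ)\ltimes\bR^2$.

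\smallskip\noindent\textbf{(R3) Locality} \cite[Theorems 1.1 and 1.8]{locality}, \cite[Theorem 6.3 and proof of Proposition 10.3]{GV}. Removing Lagrangian tails, which lie over eigenrays, from a cluster manifold gives the cluster manifold with the corresponding nodes erased. The resulting complete embedding can be taken to be \emph{fibered}, meaning that it identifies the two fibrations, outside any given neighborhood of these eigenrays. In this way each small polygon has a neighborhood over which some complete embedding $M_m\to M$ is fibered.

A complete embedding $\iota$ induces isomorphisms on truncated symplectic cohomology, compatibly with restriction and with composition of embeddings. In the degrees in which the group for the source has finite torsion, it induces an isomorphism $\iota_*$ on relative symplectic cohomology. These maps respect the BV structure.

\smallskip\noindent\textbf{(R4) The nodal model} \cite[Theorem 1.7, Propositions 3.19 and 6.7]{GV}. The sheaf $\cF^0$ of $M_m$ is the push-forward of the structure sheaf of $Y_m^{an}$, where $Y_m=\{xy=(1+u)^m,\ u\neq0\}$. The projection $p_m$ is given by $\trop(x,u)$ if $\val x<0$ or $\val u\neq0$, and by $\trop(y^{-1},u)$, in the other chart of $B_m$, if $\val y<0$. The remaining points map to the node. Off the forward, respectively backward, eigenray, the isomorphism is induced by the complete embedding of $M_0$ that omits the tails over that eigenray, and by the torus chart $(x,u)$, respectively $(y^{-1},u)$. If a convex polygon $Q$ contains the node, then restriction of functions from $p_m^{-1}(Q)$ to $p_m^{-1}(\partial Q)$ is bijective (the Hartogs property).

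\smallskip\noindent\textbf{(R5) Wall crossing} \cite[Lemma 7.2]{GV}. Suppose that complete embeddings $\iota_1,\iota_2$ of $M_0$ agree near the preimage of a convex polygon. In degree $0$, the automorphism $g=\iota_{2*}^{-1}\iota_{1*}$ satisfies $|g(f)-f|<|f|$ for $f\neq0$. If the target of the embeddings is exact, every eigenvalue of $g$ is $1$.

\smallskip\noindent\textbf{(R6) Descent} \cite[Theorems 1.4 and 1.9, Appendix C]{AGV}, \cite[\S4]{descent}. Relative symplectic cohomology is the cohomology of a presheaf of complexes $SC^*_M$, which is functorial under symplectomorphisms. Chains on the operad of framed genus $0$ curves act on this presheaf and induce the BV structure. If $P=\bigcup Q_i$ is a finite cover by compact sets, the map from $SC^*_M(\pi^{-1}P)$ to the \v Cech complex of the cover $\{\pi^{-1}Q_i\}$ is a quasi-isomorphism.

Chain level representatives of the product and of $\Delta$ act on the \v Cech complex, the former through the cup product. So we have a multiplicative spectral sequence
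\begin{equation}\label{eq-ss}
E_2^{a,q}=\check H^a(\{Q_i\},\cF^q)\ \Longrightarrow\ \cF^{a+q}(P)
\end{equation}
compatible with $\Delta$. It is natural under passing to a subfamily of $\{Q_i\}$, and under automorphisms of the presheaf of complexes.

\subsection{Conjugation}
Let $\overline X$ denote a graded, geometrically bounded manifold $X$ with the opposite symplectic form and the conjugate grading.

\begin{lemma}\label{lem-conj}
There is an isomorphism of presheaves of complexes $\conj:SC^*_X\to SC^*_{\overline X}$, with $\conj^2=1$, which commutes with symplectomorphisms. On cohomology it is multiplicative, anticommutes with $\Delta$, reverses homology classes of orbits, and commutes with locality isomorphisms.
\end{lemma}

\begin{proof}
A Floer datum consists of a Riemann surface with complex structure $j$ and cylindrical ends, a Hamiltonian valued one-form $\mathfrak H$, and a family $J$ of almost complex structures. Replace $(\omega,j,\mathfrak H,J)$ by $(-\omega,-j,-\mathfrak H,-J)$, and reparametrize the ends by $(s,t)\mapsto(s,-t)$. The asymptotic Hamiltonians become $H_{-t}$ and their orbits are reversed. The vector field valued form $X_{\mathfrak H}$ and the metric $\omega(\cdot,J\cdot)$ do not change. So Floer's equation, its solutions and their topological energies are the same as before, and monotonicity, regularity and dissipativity are preserved. This operation applies to families of data and commutes with gluing.

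The orientation line of an orbit $\gamma$ is the determinant line of a Cauchy--Riemann operator on a plane with one cylindrical end \cite{abouzaid}. The operator is defined using a trivialization of $\gamma^*TX$ compatible with the grading. The space of these trivializations is connected and simply connected, so no further choice enters. Conjugating both the plane and the bundle leaves the underlying real Fredholm operator unchanged. This identifies the orientation lines of $\gamma$ and its reverse, preserving degrees and commuting with gluing. Hence all signed counts agree.

The complex $SC^*_X$ is a completed bar construction over all Floer data, so we obtain $\conj$. It intertwines the operad actions through complex conjugation of curves. Conjugation fixes the class of a point in the connected space of binary operations, and it reverses the circle of unary operations. This gives the claims about the product and $\Delta$. Locality isomorphisms are built from continuation maps and from identifications of Floer data on open subsets, and our operation preserves both.
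\end{proof}

\section{The mirror as a log Calabi--Yau surface}\label{s-alg}

\subsection{The fibration}\label{ss-model}
Let $l$, $v$, $w$, $\nu$ and $t_1,\dots,t_k$ be as in the introduction. Choose an integral covector $\mu$ with $\mu(v)=1$ and put
\[
\eta=T^{-\nu(w)}z^\nu,\qquad \xi_j=T^{-\mu(w)}z^\mu(1+\eta)^{-j}\quad(0\leq j\leq k).
\]
The union of $\bT$ and the exceptional curves belonging to $l$ is the open subset
\[
\tY_l=\bigcup_{j=1}^k\Spec\Lambda[\xi_{j-1},\xi_j^{-1},\eta^{\pm1}]\subset\tY.
\]
It is the minimal resolution of $Y_k$, with $x=\xi_0$, $y=\xi_k^{-1}$ and $u=\eta$. The surface $\tY$ is obtained by gluing the $\tY_l$ along $\bT$.

At a point of $\tY_l^{an}$ with $\val(1+\eta)>0$ and $\val\xi_0\geq0$, define
\[
\tp=w+\operatorname{median}(\val\xi_0,\dots,\val\xi_k,t_1,\dots,t_k)\cdot v\ \in\ l,
\]
allowing the valuations $\pm\infty$. These loci are disjoint for different rays. All other points lie in $\bT^{an}$, and there we put $\tp=\trop$. The map $\tp$ is constant on $E_j$ if $t_j=t_{j+1}$, so it descends to $p:Y^{an}\to B$.

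Let $n=w+tv$ be a node of multiplicity $m$, so that $t_j<t=t_{j+1}=\dots=t_{j+m}<t_{j+m+1}$ for some $j$. Here $t_0=-\infty$ and $t_{k+1}=\infty$. Let $O_n$ be the complement in $B$ of the other rays and of the half-lines $w+(-\infty,t_j]v$ and $w+[t_{j+m+1},\infty)v$. Where $\val(1+\eta)>0$, the sequence $\val\xi_i$ is non-increasing. So the median equals
\[
\begin{cases}
\val\xi_j&\text{if }t_j<\val\xi_j\leq t,\\
t&\text{if }\val\xi_{j+m}\leq t\leq\val\xi_j,\\
\val\xi_{j+m}&\text{if }t\leq\val\xi_{j+m}<t_{j+m+1}.
\end{cases}
\]
Consequently the functions
\begin{equation}\label{eq-chart}
x=T^{-t}\xi_j,\qquad y=T^t\xi_{j+m}^{-1},\qquad u=\eta
\end{equation}
identify $p$ over $O_n$ with the model $p_m$ of (R4).

\subsection{Algebraicity}
Let $M_l$ be the cluster manifold of the diagram consisting of the ray $l$ alone. It is exact \cite[Remark 1.10]{locality}.

\begin{lemma}\label{lem-rigid}
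Let $\iota_1,\iota_2:M_0\to M_l$ be complete embeddings. Suppose that they are fibered, and cover the same map, on a connected open set $O\subset B_0$ whose convex hull is the whole plane. Then $\iota_{1*}=\iota_{2*}$ in degree $0$ over $O$.
\end{lemma}

\begin{proof}
The automorphism $g=\iota_{2*}^{-1}\iota_{1*}$ takes $z^\alpha$ and $z^{-\alpha}$ to Laurent series which converge over $O$, and hence everywhere. An invertible entire Laurent series is a monomial, so $g(z^\alpha)$ is a monomial.

Near the preimage of a small square in $O$, the two embeddings differ by the time one flow of a function pulled back from the base. Such a flow acts trivially \cite[Lemma 6.5]{GV}, so (R5) applies. The inequality in (R5) shows that $g(z^\alpha)$ is a multiple of $z^\alpha$. The statement on eigenvalues then gives $g(z^\alpha)=z^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
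By (R1) it suffices to identify the sheaves of algebras $\cF^0$ and $p_*\cO$. Fix a small $\epsilon>0$. Let $O^\epsilon$ be the complement of the closed $\epsilon$-neighborhood of the rays, and let $O_n^\epsilon$ be the complement of the closed $\epsilon$-neighborhood of $B\setminus O_n$. These open sets cover $B$.

Choose disjoint tails over the rays, one for each critical point. Removing all of them gives a complete embedding $\iota:M_0\to M$ fibered over $O^\epsilon$. Removing those which do not lie over $l$ gives a complete embedding $M_l\to M$, through which $\iota$ factors. For a node $n\in l$ of multiplicity $m$, remove from $M_l$ backward tails for the earlier nodes and forward tails for the later ones. This gives $M_m\to M_l\to M$, fibered over $O_n^\epsilon$. By (R2), (R3), (R4) and \eqref{eq-chart} we get isomorphisms $\cF^0\simeq p_*\cO$ over $O^\epsilon$ and over each $O_n^\epsilon$. We must check that they agree.

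Let $n$ be the first node of $l$. Over $O^\epsilon$, its isomorphism comes from the embedding $M_0\to M_m\to M_l$ that omits forward tails, and from the chart $(\xi_0,\eta)$. This chart is a monomial change of the coordinates of $\bT$. By the equivariance in (R2) and Lemma \ref{lem-rigid}, the isomorphism agrees with the one given by $\iota$.

Let $n<n'$ be consecutive nodes of $l$. On the overlap, their isomorphisms come from the embedding of $M_0$ that omits backward tails of $n$, and from the one that omits forward tails of $n'$. By \eqref{eq-chart}, both use the chart $(\xi_{j+m},\eta)$, up to the power of $T$ that accounts for the change of origin. As embeddings in $M_l$, both are fibered over the complement of thin neighborhoods of two disjoint half-lines. So Lemma \ref{lem-rigid} applies again.

The remaining overlaps reduce to these. If $n<n'<n''$ lie on $l$, then $O^\epsilon_n\cap O^\epsilon_{n''}\subset O^\epsilon_{n'}$. Similarly, $O^\epsilon\cap O^\epsilon_{n'}\subset O_n^\epsilon$ for $n<n'$. Overlaps of charts belonging to different rays lie in $O^\epsilon$. Finally, the two volume forms agree over $O^\epsilon$, and so everywhere.
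\end{proof}

\subsection{Vanishing of higher cohomology}
From now on we identify $\cY_\cR$ with $Y^{an}$. We let $\cE$ be one of the bundles $\wedge^q\cT$ and write $H^a(P,\cE)$ for $H^a(\tp^{-1}(P),\cE)$. For an exhaustion $P_1\subset P_2\subset\cdots$ of $B$ by admissible polygons there is an exact sequence
\begin{equation}\label{eq-milnor}
0\to{\varprojlim}^1H^{a-1}(P_i,\cE)\to H^a(\tY^{an},\cE)\to\varprojlim H^a(P_i,\cE)\to0.
\end{equation}

\begin{proposition}\label{prop-vanish}
For $a\geq2$ we have $H^a(\tY^{an},\cE)=0$, and $H^a(P,\cE)=0$ for every admissible polygon $P$.
\end{proposition}

\begin{proof}
Each $\tY_l$ is proper over an affine variety, with fibers of dimension at most one. By relative GAGA and Kiehl's Theorem B, $H^a(\tY_l^{an},\cE)=0$ for $a\geq2$. Also $\bT^{an}$ has no higher cohomology. Adding the $\tY_l$ one at a time, the Mayer--Vietoris sequence gives the first claim.

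Let $P\subset P'$, and let $P''$ be the closure of $P'\setminus P$. Then $P\cap P''$ is a finite graph containing no nodes. Build it by attaching short segments along finite sets of points. These segments and points have affinoid preimages, so $H^a(P\cap P'',\cE)=0$ for $a\geq2$. By Mayer--Vietoris, $H^a(P',\cE)\to H^a(P,\cE)$ is onto. Apply this to an exhaustion starting with $P$. By \eqref{eq-milnor}, $H^a(P,\cE)$ is a quotient of $H^a(\tY^{an},\cE)=0$.
\end{proof}

\section{Analysis of a simple node}\label{s-node}

\begin{proposition}\label{prop-node}
Let $P\subset B_1$ be an admissible convex polygon containing the node. Then $SH^*_{M_1}(\pi_1^{-1}(P))$ has finite torsion in every degree. Over $\Lambda$, it contains a non-zero $\Delta$-closed class of degree $2$, and its restriction to some square $Q\subset P$ not containing the node is injective.
\end{proposition}

\begin{proof}
Choose a regular point $b$ of the eigenline in the interior of $P$, and a small square $Q$ centered at $b$. The radial vector field centered at $b$ is well defined on the regular locus, and it lifts to a Liouville field. The corresponding primitive differs from the one in \cite[\S6.1]{GV} by a closed form which vanishes on the vanishing cycle. So, after a change near the nodal fiber, it extends to a primitive $\theta$ on $M_1$.

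Let $G_1\supset G_2\supset\cdots$ be smooth strictly convex domains with intersection $P$. Their preimages are Liouville domains for $\theta$. So is the preimage of $Q$, up to rounding corners, and its completion is $T^*T^2$. Let $V=SH^*(M_1;\bF)$ and let $V'$ be the algebra \eqref{eq-torus}. These are the relative symplectic cohomologies over $\bF$ of the preimages of $P$ and $Q$, and restriction is Viterbo's transfer $r:V\to V'$; see \cite[Theorem 4.23]{GV} and \cite{viterbo,CO}. It is a map of BV algebras extending $H^*(M_1;\bF)\to H^*(T^2;\bF)$. Since $M_1$ retracts to a pinched torus, $H^*(M_1;\bF)$ has a basis $1,e,\varpi$ in degrees $0,1,2$, and it injects into $H^*(T^2;\bF)$. The map $r$ is injective in degree $0$, because $V^0$ embeds in the algebra of functions over $P$ and the identity principle applies.

Fix $G=G_i$. Let $V_\lambda$ be the Floer cohomology of a convex radial Hamiltonian for $\pi_1^{-1}(G)$ with slope $\lambda$, so that $V=\varinjlim V_\lambda$. Each $V_\lambda$ is a finite dimensional $H^*(M_1;\bF)$-module with an operator $\Delta$. For small $\lambda$ it is $H^*(M_1;\bF)$, with $\Delta=0$. When the slope crosses a period, there is a long exact sequence
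\[
\cdots\to V_\lambda\to V_{\lambda'}\to L\to\cdots
\]
compatible with $\Delta$, where $L$ is the local Floer cohomology of finitely many tori of orbits. Each torus is a fiber over a point at which the Hamiltonian has non-zero integral differential and positive definite Hessian. This germ extends to a strictly convex function on $\bR^2$. So its local Floer cohomology is a summand $z^\alpha\otimes\wedge^*\bZ^2$ of \eqref{eq-torus} with $\alpha\neq0$. Hence $L$ lies in degrees $0,1,2$, we have $\dim L^0=\dim L^2$, and $(L,\Delta)$ is acyclic. In particular every map $V_\lambda^0\to V^0$ is injective.

\emph{Claim: $V_\lambda\to V'$ is injective for all $\lambda$.} This holds for small $\lambda$. Suppose that it holds for all slopes up to $\lambda$, and let $\lambda'$ lie just past the next period. Then all the long exact sequences up to this point are short exact. So $V_{\lambda'}$ lies in degrees $0,1,2$, we have $\dim V^0_{\lambda'}=\dim V^2_{\lambda'}$, and the $\Delta$-cohomology of $V_{\lambda'}$ has basis $1,e,\varpi$.

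We already know injectivity in degree $0$. The class $r(\varpi)$ freely generates $V'^2$ over $V'^0$. So $\varpi V_{\lambda'}^0$ injects into $V'$ and has the dimension of $V^0_{\lambda'}$. It is therefore all of $V^2_{\lambda'}$.

Now let $a\in V^1_{\lambda'}$ satisfy $r(a)=0$. Then $\Delta a=0$ by the degree $0$ case, so $a=\Delta a'+se$ with $s\in\bF$. By \eqref{eq-torus}, $r(e)$ is not $\Delta$-exact, so $s=0$. Again by \eqref{eq-torus}, the $\Delta$-closed class $r(a')$ is a multiple of $r(\varpi)$. By the degree $2$ case $a'$ is a multiple of $\varpi$, and $a=0$. This proves the claim, and it shows that $r$ is injective.

Take acceleration data for $\pi_1^{-1}(P)$ whose $i$th Hamiltonian is a small perturbation of a convex radial function for $G_i$. Consider the subcomplex generated by its orbits of action above a threshold, chosen away from the critical values of the radial function. Its cohomology is either zero or one of the groups $V_\lambda$ for $G_i$, so it injects into $V$ by the claim. In the telescope over $\bF$, a cocycle can be pushed into a single Floer complex without lowering its action. It follows that an exact cocycle of action greater than $s$ has a primitive of action greater than $s-1$. So the telescope has finite boundary depth.

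By \cite[Corollary 4.8 and Proposition 4.20]{GV}, the torsion is finite and $SH^*_{M_1}(\pi_1^{-1}(P);\Lambda)=V\hat\otimes\Lambda$. An element of this group is a convergent sum $\sum v_iT^{a_i}$ with $v_i\in V$ and distinct $a_i$. The differential and the restriction map are defined over $\bF$. So if the element restricts to zero on $Q$, then $r(v_i)=0$ for all $i$, and the element is zero. The required class of degree $2$ is $\varpi$.
\end{proof}

\begin{proposition}\label{prop-kappa}
For small polygons $Q\subset B$ containing no multiple node, there are unique isomorphisms of BV algebras
\[
\kappa:\cF^*(Q)\to H^0(Q,\wedge^*\cT)
\]
which are the identity in degree $0$. They commute with restriction.
\end{proposition}

\begin{proof}
The affinoid $p^{-1}(Q)$ is smooth. Polyvector fields on it are the same as alternating multiderivations of $\cF^0(Q)$, which are automatically continuous. A class of degree $q$ defines such a multiderivation by taking $q$ successive brackets with functions. This defines $\kappa$, with the signs chosen as for the Schouten bracket, and it shows uniqueness. The map commutes with restriction because the differentials of functions over $Q$ span the cotangent bundle of any affinoid subdomain.

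If $Q$ contains no node, $\kappa$ is an isomorphism of BV algebras by (R2) and (R3). Suppose that $Q$ contains a simple node. By Proposition \ref{prop-node} and (R3), restriction to some square without nodes is injective on $\cF^*(Q)$. It is also injective on polyvector fields. So $\kappa$ is an injective map of BV algebras.

Its image contains a non-zero divergence-free bivector. This is a constant multiple of the Poisson bivector $\Pi$ dual to $\Omega$. So the image contains $\Pi$, all functions, and all Hamiltonian vector fields $[\Pi,f]$. These generate the polyvector fields on a smooth symplectic affinoid.
\end{proof}

\section{Splitting the spectral sequence}\label{s-split}

Let $P$ be an admissible polygon containing no multiple node, and cover it by small polygons. By Proposition \ref{prop-kappa} and Tate acyclicity, the page $E_2$ of \eqref{eq-ss} is the bigraded BV algebra $HT^*(P)$. By Proposition \ref{prop-vanish} it has only two columns. So we have exact sequences
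\begin{equation}\label{eq-ses}
0\to H^1(P,\wedge^{n-1}\cT)\to\cF^n(P)\to H^0(P,\wedge^n\cT)\to0.
\end{equation}
The left hand terms form a square zero ideal preserved by $\Delta$, and the associated graded BV algebra is $HT^*(P)$. Any two covers are subfamilies of their union. The same observation applies to covers of nested polygons. So \eqref{eq-ses} is independent of the cover and commutes with restriction.

\begin{proposition}\label{prop-tau}
Suppose that all nodes of $\cR$ are simple. The presheaf of complexes $P\mapsto SC^*_M(\pi^{-1}P)$ has an involution $\tau$ with the following properties. On cohomology it is multiplicative and anticommutes with $\Delta$. For small $Q$ it acts on $\cF^q(Q)$ by $(-1)^q$.
\end{proposition}

\begin{proof}
Negation in the smooth fibers, with the Lagrangian section as origin, extends to an anti-symplectic involution $\sigma$ of $M$ with $\pi\sigma=\pi$ \cite{CMS}; see also \cite[Remark 1.13]{GV}. The symplectomorphism $\sigma:\overline M\to M$ respects gradings, because the grading is the unique one for which the fibers have Maslov class zero. Put $\tau=\sigma_*\circ\conj$. By Lemma \ref{lem-conj}, only the last assertion needs proof.

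Let $\sigma_0$ and $\tau_0$ be the corresponding maps for $M_0$. Both $\sigma_0$ and $\conj$ reverse homology classes of orbits. So $\tau_0z^\alpha=\chi(\alpha)z^\alpha$ for a character $\chi$ of $(\bZ^2)^\vee$ with values $\pm1$. Since $\tau_0$ commutes with the action of $SL_2(\bZ)$, the character $\chi$ is invariant under this group, and hence trivial. Thus $\tau_0=1$ in degree $0$.

Take a complete embedding $\iota:M_0\to M$ which is fibered near a small square $Q$. After composing with a fiberwise translation, we may assume that it matches the zero sections near $Q$. Then $\iota'=\sigma\iota\sigma_0$ is a complete embedding which agrees with $\iota$ near the preimage of $Q$. In degree $0$, Lemma \ref{lem-conj} gives $\tau\iota_*=\iota'_*\tau_0=\iota'_*$. By (R5), $|\tau f-f|<|f|$ for all non-zero $f\in\cF^0(Q)$. Since $|2|=1$, the involution $\tau$ has no eigenvalue $-1$. So $\tau=1$ on $\cF^0(Q)$.

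This property passes to larger small polygons, because restriction is injective. It passes to smaller ones, because these give affinoid subdomains. As $B$ is connected, $\tau=1$ on $\cF^0(Q)$ for every small $Q$.

Finally, the bracket is linear in $\Delta$, so $\tau[a,f]=-[\tau a,f]$ for $f\in\cF^0(Q)$. By Proposition \ref{prop-kappa}, a class of degree $q$ is determined by its $q$-fold brackets with functions. Hence $\tau=(-1)^q$ on $\cF^q(Q)$.
\end{proof}

\begin{proposition}\label{prop-simple}
Theorem \ref{thm-main}(2) holds if all nodes are simple. The isomorphisms split the sequences \eqref{eq-ses}.
\end{proposition}

\begin{proof}
The involution $\tau$ acts on \eqref{eq-ss}, and it acts on $E_2^{a,q}$ by $(-1)^q$. So it acts by $(-1)^{n-1}$ on the left hand term of \eqref{eq-ses} and by $(-1)^n$ on the right hand term. Let $C^n$ be the $(-1)^n$-eigenspace of $\tau$ in $\cF^n(P)$. It maps isomorphically to $H^0(P,\wedge^n\cT)$.

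Since $\tau$ is multiplicative and anticommutes with $\Delta$, the subspace $C^*$ is a BV subalgebra. So $\cF^*(P)$ is the direct sum of a BV subalgebra and a square zero ideal preserved by $\Delta$. It is therefore isomorphic to its associated graded BV algebra $HT^*(P)$. The decomposition commutes with restriction because $\tau$ does.
\end{proof}

\section{Analysis of the multiple nodes}\label{s-mult}

\subsection{The exceptional curves}
For a multiple node $n$, let $\cN_n$ be the $\Lambda$-vector space with basis the curves contracted by $\rho$ which lie over $n$. We use $\Omega$ to identify $\cT$ with $\Omega^1$. For each $P$ containing $n$, the assignment $E\mapsto c_1(\cO(E))$ defines a map $\cN_n\to H^1(P,\cT)$. These classes restrict to zero on polygons which do not contain $n$.

\begin{lemma}\label{lem-exc}
Let $P$ be admissible, and let $Q_n\subset P$ be disjoint small polygons around the multiple nodes $n\in P$. Let $P^\circ$ be the complement in $P$ of their interiors.
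\begin{enumerate}
\item We have $HT^*(Q_n)=H^0(Q_n,\wedge^*\cT)\oplus\cN_n$ and $H^0(Q_n,\cT)=\Der(\cF^0(Q_n))$. Functions act on $\cN_n$ by their value at the singular point. Classes of positive degree and $\dv_\Omega$ annihilate $\cN_n$.
\item The map $HT^*(P)\to HT^*(P^\circ)\oplus\bigoplus_nHT^*(Q_n)$ is injective.
\item The group $\prod_nGL(\cN_n)$ acts on the presheaf of BV algebras $HT^*$. It fixes all classes in $H^0(P,\wedge^*\cT)$, acts trivially over polygons without multiple nodes, and acts on each $\cN_n$ in the given way.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the minimal resolution of a rational double point we have $R^1\rho_*\cO=0$ and $\rho_*\cT=\Der(\cO_Y)$. Moreover, the natural map $R^1\rho_*\cT\to\bigoplus_EH^1(E,N_E)$ is an isomorphism, where $N_E$ is the normal bundle \cite[\S1]{BW}. The form $\Omega$ identifies $\cT\to N_E$ with $\Omega^1\to\Omega^1_E$. So the composite $\cN_n\to\bigoplus_EH^1(E,\Omega_E^1)$ is the intersection matrix, which is invertible. Since $p^{-1}(Q_n)$ is affinoid and $\wedge^2\cT\simeq\cO$, all the claims follow.

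(2) By the Hartogs property, a vector field over $\partial Q_n$ is a derivation of $\cF^0(Q_n)$, and by (1) it extends over $Q_n$. So $H^0(Q_n,\cE)\to H^0(\partial Q_n,\cE)$ is onto for each of our bundles $\cE$. Now use the Mayer--Vietoris sequence and Proposition \ref{prop-vanish}.

(3) Let $\lambda_n:HT^*(P)\to HT^*(Q_n)\to\cN_n$ be restriction followed by projection. It does not depend on $Q_n$. Let $(g_n)$ act by $a\mapsto a+\sum_{n\in P}(g_n-1)\lambda_n(a)$. This commutes with restriction. On $HT^*(P^\circ)$ it is the identity, and on $HT^*(Q_n)$ it is a BV automorphism by (1). So it is a BV automorphism of $HT^*(P)$ by (2).
\end{proof}

\subsection{Nodal slides}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
For each multiple node $n$ choose small polygons $Q_n^1\supset Q_n^2\supset\cdots$ shrinking to $n$, disjoint for different $n$. Call $P$ \emph{$i$-adapted} if, for each $n$, it either contains $Q_n^i$ or misses its interior. An $i$-adapted polygon is $(i+1)$-adapted, and every admissible polygon is $i$-adapted for large $i$.

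\emph{Step 1: isomorphisms on adapted polygons.} Let $\cR_i$ be obtained by sliding each multiple node $n$ forward into distinct simple nodes in the interior of $Q^i_n$. The manifold of $\cR_i$ is symplectomorphic to $M$ by a map which is fibered near the complement of these interiors \cite[Proposition 7.8]{locality}. The surface $\tY$ is the same for $\cR$ and $\cR_i$. By the median formula, so are the preimages in $\tY^{an}$ of $i$-adapted polygons.

Away from the interiors of the $Q_n^i$, part (1) of the theorem now gives two identifications of $\cF^0$ with $p_*\cO$. They differ by an automorphism of this part of $Y^{an}$, which covers the identity of the base and preserves $\dv_\Omega$. By the Hartogs property it extends over each $Q_n^i$, and it lifts to the minimal resolution. So we may assume that the two identifications agree. Proposition \ref{prop-simple} for $\cR_i$ then gives isomorphisms of BV algebras
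\[
\Phi^i:\cF^*(P)\to HT^*(P)
\]
for $i$-adapted $P$, commuting with restriction. If $P$ contains no multiple node, $\Phi^i$ splits \eqref{eq-ses}. We will modify the $\Phi^i$, keeping these properties, so that each extends the previous one.

\emph{Step 2: normalizing the bivector.} Define a compatible family of classes $\varpi\in\cF^2(P)$ by restricting $(\Phi^1)^{-1}(\Pi)$ from large polygons. These classes are $\Delta$-closed. The component of $\Phi^i(\varpi)$ in $H^0(P,\wedge^2\cT)$ is $\Pi$, as one sees over a regular polygon. So $\Phi^i(\varpi)=\Pi+\iota_\gamma\Pi$ for a unique compatible family $\gamma\in H^1(P,\Omega^1)$.

Under the identification $\wedge^q\cT\simeq\Omega^{2-q}$, the operators $\dv_\Omega$ and $\iota_\gamma$ become $d$ and $\gamma\wedge$, up to sign. So $\Delta\varpi=0$ gives $d\gamma=0$ in $H^1(P,\Omega^2)$, and therefore $\iota_\gamma$ commutes with $\dv_\Omega$. It is also a derivation of degree $0$. It takes values in the square zero ideal $H^1(P,\wedge^*\cT)$ and vanishes on that ideal. Thus $1-\iota_\gamma$ is a BV automorphism. Composing $\Phi^i$ with it, we arrange that $\Phi^i(\varpi)=\Pi$ for all $i$.

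\emph{Step 3: comparison.} Consider the automorphism $g=\Phi^{i+1}(\Phi^i)^{-1}$ of $HT^*(P)$, for $i$-adapted $P$. It fixes $\Pi$.

Suppose that $P$ contains no multiple node. Then $g$ is the identity on the ideal $H^1(P,\wedge^*\cT)$ and on the quotient by it. So it fixes functions, and hence also $H^0(P,\wedge^2\cT)=H^0(P,\cO)\Pi$. For $X\in H^0(P,\cT)$ we have $X\Pi=0$. So the class $g(X)-X\in H^1(P,\cO)$ is annihilated by $\Pi$. Multiplication by $\Pi$ is an isomorphism $H^1(P,\cO)\to H^1(P,\wedge^2\cT)$, so $g(X)=X$. Hence $g=1$.

Now take $P=Q_n^i$. By Lemma \ref{lem-exc}(1), the kernel of restriction to $\partial Q_n^i$ is $\cN_n$. So $g$ is the identity in degrees $0$ and $1$, fixes $H^0(P,\cO)\Pi$, and acts on $\cN_n$ by some $g_n\in GL(\cN_n)$.

By Lemma \ref{lem-exc}(2), $g$ agrees with the action of $(g_n)$ on every $i$-adapted polygon. Compose $\Phi^{i+1}$ with the action of $(g_n)^{-1}$. This preserves the normalization of Step 2 and makes $\Phi^{i+1}$ extend $\Phi^i$. Induction on $i$ completes the proof.
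\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-local}]
The groups are given by Theorem \ref{thm-main}(2) and Lemma \ref{lem-exc}(1), and the case $m=1$ is Proposition \ref{prop-kappa}. Let $m>1$. Suppose that $\Der(A)$ had a basis $X_1,X_2$ near the singular point. By normality, $X_1\wedge X_2$ would be a unit times $\Pi$. But the lifts of $X_1$ and $X_2$ to $\tY^{an}$ are tangent to the exceptional curves, so $X_1\wedge X_2$ vanishes along them. Thus the rank two module $\Der(A)$ needs at least three generators at the singular point. Hence $\wedge^3_A\Der(A)\neq0$, whereas $\cF^3(Q)=0$.
\end{proof}

\section{Passing to the whole base}\label{s-limit}

By part (2), $SH^*_M(M;\Lambda)=\varprojlim HT^*(P_i)$ for any exhaustion $(P_i)$. The restriction map from $\bigoplus H^a(\tY^{an},\wedge^q\cT)$ to this limit is a map of BV algebras. By \eqref{eq-milnor} and Proposition \ref{prop-vanish}, part (3) of Theorem \ref{thm-main} follows from the next statement.

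\begin{proposition}\label{prop-lim}
We have ${\varprojlim}^1H^0(P_i,\cE)=0$.
\end{proposition}

This group does not change if we use any other admissible exhaustion of $\tY^{an}$ by quasi-compact open sets. By the Mittag-Leffler theorem for Banach spaces, it vanishes if the restriction maps of one such exhaustion have dense image. This is the case if there is a proper morphism $f:\tY\to Z$ with $Z$ affine: exhaust $Z^{an}$ by Weierstrass domains and use the coherence of $f_*\cE$.

Let $v_j$, for $j\in\bZ/N$, be the primitive generators of the fan in counterclockwise order, and let $D_j$ be the components of $D$. Apply the Perron--Frobenius theorem to the intersection matrix of $D$ plus a large multiple of the identity. It gives a divisor $A=\sum a_jD_j$, with positive integer coefficients, such that the numbers $A\cdot D_j$ are all positive, all negative, or all zero. We treat these cases in turn.

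\subsection{The positive case}
Since $K_{\overline Y}=-D$, the divisors $A$ and $mA-K_{\overline Y}$ are nef and big for large $m$. By the base point free theorem $A$ is semiample. So $\tY=\overline Y\setminus A$ is proper over an affine variety, and we are done.

\subsection{The affine structure at infinity}
Put $\nu_j=\det(v_j,\cdot)$. Summing over the rays $l=w_l+\bR_{\geq0}v_j$, with total multiplicities $k_l$, define
\[
k_j=\sum_lk_l,\qquad c_j=\sum_lk_l\,\nu_j(w_l).
\]
Outside a large compact set, $B$ is the union of disjoint half-strips $S_j$, parallel to $v_j$ and containing these rays, and of convex sectors $\Sigma_j$ lying between $S_j$ and $S_{j+1}$. Let $U_j=\Sigma_{j-1}\cup S_j\cup\Sigma_j$. By \S\ref{ss-model}, the map $\tp$ over $U_j$ is the valuation map for the torus coordinates
\[
z^\mu\prod_l(1+\eta_l)^{-k_l},\qquad z^{\nu_j},
\]
where $\mu(v_j)=1$. In particular $\cE$ is trivial there. The valuation of the first coordinate is $\mu$ on $\Sigma_j$ and $\mu-k_j\nu_j+c_j$ on $\Sigma_{j-1}$.

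Let $\alpha_j$ be the linear function on $\Sigma_j$ with $\alpha_j(v_j)=a_j$ and $\alpha_j(v_{j+1})=a_{j+1}$. Continue it to an affine function on $U_j$ and on $U_{j+1}$. The toric relation $v_{j-1}+v_{j+1}=-(D_j^2+k_j)v_j$ gives
\begin{equation}\label{eq-bend}
\alpha_j-\alpha_{j-1}=(A\cdot D_j)\,\nu_j+a_jc_j\quad\text{on }U_j.
\end{equation}

\subsection{The negative case}
Widen the strips if necessary. By \eqref{eq-bend}, the functions $\min(\alpha_{j-1},\alpha_j)$ on $U_j$ then patch to a proper function $\phi$ near infinity. For large $t$, let $P_t$ be the polygon bounded by $\{\phi=t\}$. It has one reflex corner in each $S_j$.

Let $R_j$ be the rational triangle spanned by the $j$th corner and by about two thirds of each adjacent edge. Since $D_j^2<0$, the affine image of $U_j$ is asymptotic to a convex cone. So $R_j\subset U_j$ for large $t$. The triangle $R_j$ meets $P_t$ in two of its sides, and it is their convex hull. Hence every section of $\cE$ over $P_t$ extends over $R_j$.

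The intersection $R_j\cap R_{j+1}$ is a convex polygon in $\Sigma_j$ which meets $P_t$. So the extensions agree on it, by the identity principle. The sizes of the triangles grow linearly in $t$, so $P_t\cup\bigcup R_j$ contains $P_{t+1}$ for large $t$. Thus $H^0(P_{t+1},\cE)\to H^0(P_t,\cE)$ is onto, and we are done.

\subsection{The null case with vanishing period}
Now assume that $A\cdot D_j=0$ for all $j$, and put $c=\sum a_jc_j$. Let $q_l\in D$ be the center of the blow-ups for the ray $l$, and let $j(l)$ be the index of its direction. The bundle $\cO_D(A)$ is the restriction of a toric line bundle, twisted by $-\sum_l a_{j(l)}k_lq_l$. It defines an element of $\operatorname{Pic}^0(D)\simeq\Lambda^*$. If each $q_l$ were the point $z^{\nu_{j(l)}}=-1$, the bundle would be defined over $\bZ$ and this element would be $\pm1$. The coordinates $z^{\nu_j}$ orient the cycle $D$ consistently. So moving the $q_l$ to their actual positions gives the element $\pm T^{\pm c}$.

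Suppose that $c=0$, so that $\cO_D(A)$ is torsion. Contract $(-1)$-curves in $D$ until none remain; this does not change $\tY$. Then $D\cdot D_j\leq0$ for all $j$, and $A\cdot D=0$ forces equality. So $A$ is a multiple of $D$, and $\cO_D(D)$ has finite order $m$. For $0<i<m$ the bundle $\cO_D(iD)$ has no cohomology. Since $H^1(\overline Y,\cO)=0$, induction gives $H^1(\overline Y,\cO((m-1)D))=0$. So a trivializing section of $\cO_D(mD)$ extends to $\overline Y$. It defines a proper morphism $\tY\to\mathbb A^1$, and we are done.

\subsection{The null case with non-zero period}\label{ss-ueda}
Finally, suppose that $c\neq0$. We will exhaust $B$ by attaching convex pieces along edges, following the bumping method of Andreotti and Grauert.

By \eqref{eq-bend}, $\alpha_0$ continues to a multivalued affine function $h$ near infinity, with period $\pm c$. Complete it to affine coordinates $(s,h)$ with integral differentials. The monodromy preserves area. So, going around infinity in the appropriate direction, it has the form $(s,h)\mapsto(s+dh+d',h+c)$ with $d$ rational.

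On a fundamental domain, $h$ is comparable to the distance from the origin and $|s|=O(h)$. The limit of $s/h$ is a strictly monotone function of the direction at infinity, and it changes by $d$ in one turn. Hence $d\neq0$. Adding a constant to $h$, we may assume that $d'=0$.

The function $h^2-ch-2cs/d$ is invariant under the monodromy, and it is proper near infinity. Fix a large integer $m$, and replace $h^2$ by its piecewise linear interpolation at the multiples of $c/m$. This adds a $c$-periodic function of $h$. So the result is again a single-valued proper function $\phi$ near infinity. It is convex, with $m$ affine pieces $\phi_1,\dots,\phi_m$, whose level lines have rational slope.

For large $t_0$, the map $(\phi,h)$ from $\{\phi\geq t_0\}$ to $[t_0,\infty)\times\bR/c\bZ$ is a proper local homeomorphism of degree one, and so a homeomorphism. Thus the level curves of $\phi$ are convex $m$-gons, and they are translates of one another along $\partial_s$.

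Start from the polygon bounded by $\{\phi=t_0\}$, whose edges are given by the bounds $\phi_i\leq t_0$. Raise these bounds by $\delta$, one at a time and in cyclic order, and repeat indefinitely. By translation invariance we can fix $\delta>0$ so small that no edge ever disappears, and so that $h$ varies by at most $2|c|/m$ along each edge. We obtain an exhaustion $P_1\subset P_2\subset\cdots$ of $B$ in which $P_{i+1}=P_i\cup Q_i$, where $Q_i$ is a trapezoid and $e_i=P_i\cap Q_i$ is one of its sides. On $Q_i$ the ratio $s/h$ varies by $O(1/m)$. So, for large $m$ and $t_0$, each $Q_i$ lies in one of the charts $U_j$.

The preimages of $Q_i$ and $e_i$ are then affinoid, and $H^0(Q_i,\cE)\to H^0(e_i,\cE)$ has dense image. The Mayer--Vietoris sequence contains the exact sequence
\[
H^0(P_i,\cE)\oplus H^0(Q_i,\cE)\xrightarrow{\ \partial\ }H^0(e_i,\cE)\to H^1(P_{i+1},\cE)\to H^1(P_i,\cE)\to0.
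\]

We claim that each $H^1(P_i,\cE)$ is finite dimensional. Cover $\tp^{-1}(P_i)$ by finitely many affinoids $W_a$, each inside the analytification of an affine open subset of $\tY$. Each $W_a$ is relatively compact in an affinoid $W_a'\subset\tY^{an}$, and all the $W_a'$ lie over some $P_{i'}$. The map $H^1(P_{i'},\cE)\to H^1(P_i,\cE)$ is onto. Hence so is $\check H^1(\{W_a'\},\cE)\to\check H^1(\{W_a\},\cE)$. The claim now follows from the Schwartz lemma on completely continuous maps, as in the proof of Kiehl's finiteness theorem \cite[\S6.4]{bosch}.

So $\partial$ is a bounded map of Banach spaces whose image has finite codimension and is therefore closed. The image is also dense. Hence $\partial$ is surjective and open. Given $f\in H^0(P_i,\cE)$, choose $g\in H^0(Q_i,\cE)$ such that $f-g$ is small on $e_i$. By openness, $f-g=f'-g'$ on $e_i$ for small sections $f'$ over $P_i$ and $g'$ over $Q_i$. Then $f-f'$ and $g-g'$ glue to a section over $P_{i+1}$ which approximates $f$. So the restriction maps have dense image. This completes the proofs of Proposition \ref{prop-lim} and Theorem \ref{thm-main}.\qed

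\section{Future work}
Theorem \ref{thm-main} is a statement about cohomology. We have not constructed a chain level equivalence of homotopy BV algebras, and we have not addressed the conjectures of \cite{GV} on family Floer theory and on the Fukaya category. We also do not treat closed manifolds. There the spectral sequence \eqref{eq-ss} has a third column, and it would be natural to combine the involution of Section \ref{s-split} with the local results of \cite{groman}.

\end{document}
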